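# Spectral locking in non-Hermitian lattices with radial disorder: sharp thresholds beyond unidirectional hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Longhi found that weak complex disorder with radial symmetry leaves the periodic-boundary spectrum of the unidirectional Hatano–Nelson chain unchanged. We determine exactly when such locking occurs in any single-band chain with finite-range hopping. The density of states equals the clean one if and only if the disorder radius does not exceed the threshold at which a finite impurity cluster binds a state. This threshold is positive if and only if the Bloch curve is a simple loop without cusps. For the Hatano–Nelson model with hoppings $J_R>J_L>0$ it equals $(\sqrt{J_R}-\sqrt{J_L})^2$, whatever the radial profile. Beyond it, two arcs of the spectrum stay locked up to a second threshold, $J_R-J_L$. Unlocking starts with an essential singularity, whose exponent and constant we compute. We also give a necessary and sufficient condition for the unidirectional formula for the final spectral collapse to remain exact.

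## I. Introduction

Asymmetric hopping competes with Anderson localization, as Hatano and Nelson showed [1]. Under periodic boundary conditions (PBC), disorder usually deforms the spectral loop until it collapses onto the spectrum under open boundary conditions (OBC).

Longhi [2] found an exception in the unidirectional model, which had been studied earlier in Refs. [3,4]. If the complex potential is rotation invariant and smaller than the hopping $J$, the loop does not move. Stronger disorder produces a mobility edge. The loop disappears when the geometric mean of $|V|$ reaches $J$. The derivation uses the fact that the OBC matrix is triangular.

For bidirectional hopping, Thouless-type formulas express spectra and winding numbers through Lyapunov exponents [5,6]. They have recently been extended to longer ranges and more general disorder [7,8]. The exponents themselves must usually be found numerically. The explicit results for radial disorder in Ref. [8], and the recent solutions for discrete disorder [9], are again unidirectional. The standard solvable bidirectional case has real Cauchy disorder (see [10]). The closest bidirectional result we know is perturbative: Kokkinakis, Makris and Economou [11] observed that circular symmetry removes the weak-disorder corrections to the Lyapunov exponent off the band. This does not decide whether, or up to what strength, the spectrum is exactly unchanged.

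Here we settle that question for every finite-range single-band chain (Theorem 1). We then extend Longhi's three-phase theorem to the full Hatano–Nelson model (Theorem 2) and find the critical behavior at unlocking (Theorem 3). Our lower bounds use subharmonicity, in the spirit of Herman [12]. The proofs are in the appendices.

## II. Energy spectra of lattices with radial disorder

### A. Model

Consider $H=H_0+V$, with
$$
(H\psi)_n=\sum_{j=-p}^{q}J_j\psi_{n+j}+V_n\psi_n ,\qquad J_0=0. \tag{1}
$$
After a reflection if necessary, $q\ge1$, $J_q\ne0$ and $p\ge0$, with $J_{-p}\neq0$ if $p\ge1$. We assume that the $j$ with $J_j\neq0$ have greatest common divisor one, since otherwise the lattice splits into independent chains. PBC mean $\psi_{n+N}=s\psi_n$, where $s=e^{i\Phi}$ and $\Phi$ is a fixed flux.

The potential is $V_n=RX_n$ with $R>0$. The $X_n$ are independent copies of a rotation-invariant variable $X$ with
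$$
\operatorname{ess\,sup}|X|=1,\qquad \langle \ln^4|X|\rangle<\infty .
$$
We put $x_0=\operatorname{ess\,inf}|X|$.

The density of states is the weak limit of the normalized eigenvalue counting measure as $N\to\infty$. Let $h(\beta)=\sum_jJ_j\beta^j$ and let $\mathbb T$ be the unit circle. The clean PBC density $\mu_0$ is the image of the uniform measure on $\mathbb T$ under $h$. It lives on the Bloch curve $\Gamma=h(\mathbb T)$.

### B. Hatano–Nelson spectra and winding number

The Hatano–Nelson model has $J_{-1}=J_R>J_1=J_L>0$. Put $t=\sqrt{J_RJ_L}$, $I=[-2t,2t]$ and
$$
F(E)=\lim_{N\to\infty}\frac{\langle\ln|\det(E-H_{OBC})|\rangle}{N},\qquad
F_0(E)=\int_0^{2\pi}\ln|E-2t\cos\theta|\,\frac{d\theta}{2\pi}. \tag{2}
$$
Then $F-\ln t$ is the Lyapunov exponent of the chain with symmetric hopping $t$, and $\Gamma$ is the ellipse $F_0=\ln J_R$. The function $F$ is continuous, and almost surely
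$$
\mu_{OBC}=\frac{1}{2\pi}\nabla^2F,\qquad \mu_{PBC}=\frac1{2\pi}\nabla^2\max(F,\ln J_R). \tag{3}
$$
The flux winding number [13] has modulus one in
$$
\mathcal S=\{E:F(E)<\ln J_R\}
$$
and vanishes where $F>\ln J_R$. Relations of this kind are known [5–8]. Appendix A proves them under our assumptions.

We name the phases by the Lyapunov criterion of Refs. [2,7,8]. Thus $\mathcal S$ is the skin region, $F>\ln J_R$ is the bulk localized region, and $F=\ln J_R$ is the mobility edge. Our theorems concern these regions and the densities of states, not individual eigenvectors.

## III. Spectral locking for arbitrary finite-range hopping

For $E\notin\Gamma$, let $b(E)$ be the infimum of $\max_n|W_n|$ over finitely supported complex potentials $W$ for which $H_0+W$ has the eigenvalue $E$ on $\ell^2(\mathbb Z)$. Set $b(E)=\infty$ if there is no such $W$. In control theory, $1/b(E)$ would be called a structured singular value [14]. The *binding threshold* is
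$$
R_b=\inf_{E\notin\Gamma}b(E).
$$
It depends only on the clean lattice.

**Theorem 1.**

(i) If $R\le R_b$, the PBC eigenvalue distribution converges almost surely to $\mu_0$.

(ii) If $R>R_b$, almost surely no subsequence converges to $\mu_0$.

(iii) $R_b>0$ if and only if $h$ is injective on $\mathbb T$ and $h'$ has no zero on $\mathbb T$.

The locking threshold therefore never depends on the radial profile. Locking requires a nonzero spectral winding, but winding alone is not enough. For example, $h=\beta+a\beta^2$ is locked at weak disorder if $|a|<1/2$. For $|a|\ge1/2$, arbitrarily weak disorder changes its density of states.

For a single impurity, Fang, Fang and Zhang [15] showed that the binding threshold vanishes only in the presence of Bloch saddle points. Part (iii) shows that for clusters a self-crossing also makes it vanish.

## IV. The Hatano–Nelson model: phase transitions and partial locking

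The phase diagram follows from bounds on $F$ whose equality cases can be found exactly.

**Proposition.** $F(E)$ is a convex function of $\ln R$ with slope in $[0,1]$, and
$$
\max\{F_0(E),\langle\ln|V|\rangle\}\le F(E)\le\int_0^{2\pi}\ln\max\{R,|E-2t\cos\theta|\}\,\frac{d\theta}{2\pi}. \tag{4}
$$

(a) For $E\notin I$, $F(E)=F_0(E)$ if and only if $\operatorname{dist}(E,I)\ge R$.

(b) $F(E)=\langle\ln|V|\rangle$ if and only if $E$ lies in the lens $\max_\pm|E\pm2t|\le x_0R$.

In particular, $\mathcal S$ lies inside the clean ellipse and can only shrink as $R$ grows. The non-monotonic localization lengths found for other distributions [11] cannot occur here. Define
$$
R_1=(\sqrt{J_R}-\sqrt{J_L})^2,\qquad R_2=J_R-J_L,\qquad R_3=J_Re^{-\langle\ln|X|\rangle}.
$$

**Theorem 2.** There is a strength $R_m$, with $R_1<R_2<R_m\le R_3$, such that the following hold.

(i) *Complete locking, $R\le R_1$.* Here $\mu_{PBC}=\mu_0$ and $\mathcal S$ is the interior of $\Gamma$. If $R<R_1$, every OBC eigenvalue lies in $\mathcal S$.

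(ii) *Mobility edge phase, $R_1<R<R_m$.* The measure $\mu_{OBC}$ gives positive weight to both the skin region and the bulk localized region. A point $E\in\Gamma$ stays on the mobility edge if and only if $\operatorname{dist}(E,I)\ge R$. If this inequality is strict, $\mu_{PBC}=\mu_0$ near $E$. These points form two arcs for $R<R_2$, and there are none for $R>R_2$.

(iii) *Collapse, $R\ge R_m$.* Here $\mathcal S$ is empty and $\mu_{PBC}=\mu_{OBC}$.

(iv) $R_m=R_3$ if and only if $x_0R_3\ge2t$. In that case, as $R\uparrow R_m$, the region $\mathcal S$ decreases to the lens $\max_\pm|E\pm2t|\le x_0R_3$.

Thus $R_b=R_1$. As $J_L\to0$, both $R_1$ and $R_2$ tend to Longhi's threshold $J_R$, so partial locking is invisible in the unidirectional model. The value $R_3$ is his geometric-mean formula for the collapse.

Two examples illustrate part (iv).

- For pure phase disorder, $|X|=1$, the collapse occurs exactly at $R_m=J_R$ when $J_L\le J_R/4$, and strictly earlier otherwise.
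- For the example of Ref. [2], with $|X|$ uniform on $[0,1]$, every $J_L>0$ gives $R_m<eJ_R$.

Unlocking begins at the tips $\pm(J_R+J_L)$ of the ellipse. Let $E_{\rm tip}=\sup(\mathcal S\cap\mathbb R)$.

**Theorem 3.** Suppose $\mathbb P(|X|>1-\varepsilon)=\varepsilon^{\alpha+o(1)}$ as $\varepsilon\downarrow0$, with $0\le\alpha<\infty$. Then, as $\delta=R-R_1\downarrow0$,
$$
\frac{J_R+J_L-E_{\rm tip}}{t}=\exp\left[-(1+o(1))\,\pi\left(\alpha+\frac12\right)\sqrt{\frac t\delta}\,\ln\frac t\delta\right]. \tag{5}
$$

For the uniform example, Eq. (26) of Ref. [2] gives a displacement $\delta^2/2J_R$ to leading order at $J_L=0$. Any backward hopping replaces this power law by (5), with $\alpha=1$. The mechanism is a Lifshitz tail; see Ref. [16] for optimal-fluctuation studies of other non-Hermitian models. The extra $1/2$ is the cost of aligning the phases of the potential.

## V. Conclusion

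The resilience found by Longhi belongs to exactly those finite-range chains whose Bloch curve is a simple regular loop. It lasts until impurity clusters can bind states. In the Hatano–Nelson model it is lost in two stages, at the explicit strengths $R_1$ and $R_2$. We have not found a closed form for $R_b$ at general hopping range, or for $R_m$ when $x_0R_3<2t$.

## Appendix A: Phase averages and limiting spectra

We use standard facts on subharmonic functions [17]. In particular, the logarithm of the spectral radius of an analytic matrix family is subharmonic. For probability measures supported in a fixed compact set, almost everywhere convergence of logarithmic potentials implies weak convergence. Conversely, weak convergence implies convergence of the potentials in $L^1_{\rm loc}$.

If the law of a bounded random matrix $A$ is invariant under $A\to e^{i\varphi}A$, Jensen's formula gives
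$$
\langle\ln|\det(1-A)|\rangle=\Big\langle\sum_j\ln^+|\lambda_j(A)|\Big\rangle. \tag{A1}
$$
Similarly, the phase average of $\ln|a+a'V_n|$ is $\ln\max(|a|,|a'V_n|)$.

For $E\notin\Gamma$, let $G^{(N)}$ be the resolvent of the clean ring. The mean change of the PBC logarithmic potential is
$$
\Delta_N(E)=N^{-1}\langle\ln|\det(1-G^{(N)}V)|\rangle\ge0 .
$$
The clean potential tends to $U_0(E)=\int\ln|E-z|\,d\mu_0(z)$.

**Lemma 1.** If $P\not\equiv0$ is a polynomial of degree at most one in each of $X_1,\dots,X_N$, then
$$
\big\|\ln|P|-\langle\ln|P|\rangle\big\|_{L^4}\le C\sqrt N,
$$
where $C$ depends only on the law of $X$.

*Proof.* Fix all variables but $X_n$ and write $P=a+a'X_n$. The difference between $\ln|P|$ and $\ln\max(|a|,|a'|)$ is bounded by $|\ln|X_n||+|\ln|1+re^{i\varphi}||$, with $r\le1$ and $\varphi$ uniform. Its $L^4$ norm is bounded uniformly. This gives integrability by induction, and it bounds each Doob martingale difference of $\ln|P|$ in $L^4$. Burkholder's inequality finishes the proof. ∎

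By Borel–Cantelli, $N^{-1}(\ln|P_N|-\langle\ln|P_N|\rangle)\to0$ almost surely for any sequence of such polynomials. With Fubini's theorem, this reduces statements about densities of states to statements about mean potentials.

**Proof of Eq. (3).** Let $D_{i,j}$ be the OBC determinant of $E-H$ on the sites $i,\dots,j$, and let $m_N=\langle\ln|D_{1,N}|\rangle$. The coefficient of $V_{n+1}$ in $D_{1,n+n'+1}$ is $-D_{1,n}D_{n+2,n+n'+1}$. Averaging over its phase gives
$$
m_{n+n'+1}\ge m_n+m_{n'}+\langle\ln|V|\rangle\qquad(n,n'\ge0).
$$
By superadditivity the limit (2) exists, and
$$
F\ge\frac{m_n+\langle\ln|V|\rangle}{n+1}\qquad(n\ge0). \tag{A2}
$$

Let $T=T_N\cdots T_1$, where $T_n=\begin{pmatrix}E-V_n&-t^2\\1&0\end{pmatrix}$. Its entries are $D_{1,N}$, $-t^2D_{2,N}$, $D_{1,N-1}$ and $-t^2D_{2,N-1}$. Lemma 1 and the inequality $m_{n+1}\ge m_n+\langle\ln|V|\rangle$ give
$$
m_N\le\langle\ln\|T\|\rangle\le m_N+C\sqrt N .
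$$
Subadditivity then gives $NF\le\langle\ln\|T\|\rangle$. Together with (A2), this shows that $N^{-1}\langle\ln\|T\|\rangle\to F$ locally uniformly. Hence $F$ is continuous.

On the ring,
$$
\det(E-H_{PBC})=\operatorname{Tr}T-J_R^Ns^{-1}-J_L^Ns. \tag{A3}
$$
In both this determinant and $\operatorname{Tr}T$, the coefficient of $V_1$ is $-D_{2,N}$. Their mean logarithms are therefore at least $m_{N-1}+\langle\ln|V|\rangle$. Using Lemma 1 and the upper bound by $\|T\|$, we get $N^{-1}\ln|\operatorname{Tr}T|\to F$. The potential of (A3) then tends to $\max(F,\ln J_R)$, almost surely and in mean. This proves (3). The dominant term of (A3) gives the winding number. ∎

For the symmetric ring, $J_R=J_L=t$, the same argument gives
$$
\Delta_N(E)\to F(E)-F_0(E)\qquad(E\notin I). \tag{A4}
$$
Here $F\ge F_0>\ln t$, by (A1) applied to the open chain.

## Appendix B: Proof of Theorem 1

For $E\notin\Gamma$, the clean Green function on $\mathbb Z$ is
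$$
G_{xy}=\oint_{\mathbb T}\frac{\beta^{x-y}}{E-h(\beta)}\frac{d\beta}{2\pi i\beta}. \tag{B1}
$$
It decays exponentially. Let $G_\ell$ be its restriction to $\ell$ consecutive sites. A potential $W$ on these sites binds a state at $E$ exactly when $\det(1-G_\ell W)=0$.

### 1. Binding clusters destroy locking

**Lemma 2.** Let $\mathcal A$ be an open set of potentials on $\ell$ sites, invariant under a common phase rotation, and let $0<\sigma<1$. Suppose that for each $W\in\mathcal A$:

- $\det(1-\zeta G_\ell W)$ has a zero in $|\zeta|<\sigma$;
- $\|(1-\zeta G_\ell W)^{-1}\|\le Q$ on $|\zeta|=\sigma$, where $Q\ge1$.

Then
$$
\liminf_N\Delta_N(E)\ge\frac{\mathbb P(\mathcal A)\ln(1/\sigma)}{\ell+M},\qquad M=\lceil C(1+\ln Q)\rceil,
$$
where $C$ depends only on $R$ and the decay bound for $G$.

*Proof.* Place $\lfloor N/(\ell+M)\rfloor$ blocks of length $\ell$ on the ring, separated by at least $M$ sites. Call a block good if its potential lies in $\mathcal A$.

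Multiply the potential on all sites outside good blocks by one independent uniform phase. This preserves both the law and the set of good blocks. The log-determinant is subharmonic in this multiplier. Replacing the multiplier by zero therefore cannot increase the mean. Call the resulting potential $V'$, and let $n$ be the number of good blocks.

On the good blocks, $G^{(N)}$ equals $\bigoplus G_\ell$ plus an error of norm at most $C'e^{-cM}$. Choose $M$ so that $QRC'e^{-cM}<1$. As the error is switched on, no zero of the determinant crosses $|\zeta|=\sigma$. Hence $\det(1-\zeta G^{(N)}V')$ has at least $n$ zeros in $|\zeta|<\sigma$. By (A1), $N\Delta_N\ge\langle n\rangle\ln(1/\sigma)$. ∎

Suppose $b(E)<R$. After rescaling a binding potential, $G_\ell W$ has spectral radius above one for some $W$ with all $|W_n|\le R$. By the maximum principle in each $W_n$, we may take all $|W_n|=R$. This $W$ lies in the support of the disorder.

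Choose $1/\sigma>1$ below the spectral radius and different from every eigenvalue modulus. A small neighborhood of the phase orbit of $W$ then satisfies Lemma 2. Therefore
$$
b(E)<R\quad\Longrightarrow\quad\liminf_N\Delta_N(E)>0. \tag{B2}
$$
The set $\{b<R\}$ is open, by continuity of the spectral radius. If $R>R_b$, the lower limit of the PBC potentials thus exceeds $U_0$ on a set of positive area, almost surely. This proves (ii).

### 2. Absence of binding controls the Floquet multipliers

Put $d=p+q$. Order the roots of $\beta^p(h(\beta)-E)$ so that $|\beta_1|\ge\dots\ge|\beta_d|$, as in the theory of banded Toeplitz matrices [18]. For $E\notin\Gamma$, the *index* of $E$ is the number of roots outside $\mathbb T$. It equals $q$ minus the winding number of $\Gamma$ about $E$. The functions
$$
u_k=\ln|J_q\beta_1\cdots\beta_k|
$$
are subharmonic, being logarithms of spectral radii of exterior powers of a companion matrix, up to a constant. By Jensen's formula, $U_0=u_k$ where the index is $k$.

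Call $E\notin\Gamma$ *generic* if the roots are nonzero and have distinct moduli. Almost every $E$ is generic. Otherwise some ratio of local branches $\beta_i/\beta_j$ would be a constant $\omega\neq1$. Then $h(\omega\beta)\equiv h(\beta)$, contrary to the divisor assumption.

For $N>d$, any potential, and a complex twist $s$, write
$$
D(s)=\det(E-H_{PBC}(s))=\sum_{j=-p}^qc_js^j,\qquad |c_q|=|J_q|^N .
$$
Let $|s_1|\ge\dots\ge|s_d|$ be the roots of $s^pD(s)$, and put $\Lambda_k=|c_qs_1\cdots s_k|$. As above, $\ln\Lambda_k$ is subharmonic in $E$ and in a complex factor multiplying the potential. In the clean chain, $s_i=\beta_i^N$.

**Lemma 3.** Let $E$ be generic with index $k$. Let $W$ be $N$-periodic with $|W_n|\le1$. For the potential $\zeta W$, the function $\ln\Lambda_k$ is harmonic in the disc $|\zeta|<b(E)$.

*Proof.* *Step 1: Green function bounds.* Truncate $\zeta W$ to a finite interval. The resolvent $\mathcal G$ of the resulting operator on $\mathbb Z$ exists and is analytic throughout the disc.

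Take $0<\eta<b(E)-|\zeta|$. Adding a constant of modulus below $\eta$ on one site, or on two sites, cannot bind a state at $E$. So all $1\times1$ and $2\times2$ principal submatrices of $\mathcal G$ have spectral radius at most $1/\eta$. Hence
$$
|\mathcal G_{xx}|\le\eta^{-1},\qquad|\mathcal G_{xy}\mathcal G_{yx}|\le2\eta^{-2}. \tag{B3}
$$
For small $\zeta$, the Neumann series converges to the resolvent of the periodic operator as the truncation is removed. We now write $\mathcal G$ for that resolvent. By Vitali's theorem, $\mathcal G_{xx}$ and $g_m=\mathcal G_{mN,0}\mathcal G_{0,mN}$ extend analytically to the whole disc and obey (B3).

*Step 2: Floquet expansion.* For small $\zeta$ and $|s|=1$,
$$
\sum_m\mathcal G_{0,mN}s^m=\big[(E-H_{PBC}(s))^{-1}\big]_{00}=\text{const}+\sum_i\frac{a_is_i}{s-s_i},
$$
where the partial fraction expansion defines $a_i$. Comparing Laurent coefficients gives, for $m\ge1$,
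$$
g_m=-\Big(\sum_{i>k}a_is_i^m\Big)\Big(\sum_{j\le k}a_js_j^{-m}\Big). \tag{B4}
$$
At $\zeta=0$ the matrix element equals $N^{-1}\sum_{\beta^N=s}(E-h(\beta))^{-1}$. Thus $a_i(0)=-1/(\beta_ih'(\beta_i))\neq0$.

*Step 3: continuation.* Away from finitely many $\zeta$, the roots are simple and nonzero. Continue $s_i$, $a_i$ and the identity (B4) along paths in the disc that avoid these points, keeping the labels from $\zeta=0$. At a dense set of endpoints, all $a_i$ are nonzero and all $|s_i|$ are distinct, since both properties hold at $\zeta=0$.

At such a point, each sum in (B4) has a single dominant term as $m\to\infty$. Since $g_m$ is bounded in $m$,
$$
\max_{i>k}|s_i|<\min_{j\le k}|s_j|.
$$
So the continued branches $s_1,\dots,s_k$ are still the $k$ largest roots. For $k=0$ or $k=d$ this is automatic.

Finally, differentiating the flux average of $\ln D$ at small $\zeta$ gives
$$
\partial_\zeta\ln(s_1\cdots s_k)=-\sum_{x=1}^NW_x\mathcal G_{xx}.
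$$
The right side is analytic in the whole disc. Hence $\Lambda_k=|e^{f}|$ on a dense set, for a function $f$ analytic in the disc. By continuity of $\Lambda_k$, this holds everywhere in the disc. ∎

### 3. Proof of (iii)

Suppose $h$ is injective with nonzero derivative on $\mathbb T$. Then it is injective on a closed annulus $r_-\le|\beta|\le r_+$ with $r_-<1<r_+$. The curves $\Gamma_\pm=h(r_\pm\mathbb T)$ lie on opposite sides of $\Gamma$.

Given $E\notin\Gamma$, move the contour in (B1) to the circle whose image lies on the side opposite to $E$. No pole is crossed. So $G_\ell$ is diagonally similar to a matrix of norm at most $1/\operatorname{dist}(\Gamma,\Gamma_\pm)$. It follows that
$$
R_b\ge\min_\pm\operatorname{dist}(\Gamma,\Gamma_\pm)>0 .
$$

Conversely, suppose $R_b>0$. Let $E_0\in\Gamma$ have $m$ roots on $\mathbb T$, counted with multiplicity, and $k_0$ roots outside. We claim:

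$(*)$ Only the indices $k_0$ and $k_0+m$ occur near $E_0$.

Nearby indices lie between these two values. Suppose an intermediate index $k$ occurs within distance $R_b/2$ of $E_0$. Then it occurs at a generic energy, and Lemma 3 with $W\equiv1$ shows that $u_k$ is harmonic near $E_0$. Hence
$$
u_{k+1}+u_{k-1}-2u_k=\ln|\beta_{k+1}/\beta_k|\le0
$$
is subharmonic near $E_0$ and vanishes at $E_0$. It must vanish identically there. This contradicts the density of generic energies and proves $(*)$.

*Case 1: only finitely many points of $\Gamma$ have $m\ge2$.* Near any such point there is a point with $m=1$, around which two consecutive indices occur. This contradicts $(*)$. So $m=1$ everywhere on $\Gamma$, as required.

*Case 2: infinitely many points have $m\ge2$.* We show that this is impossible. Put $h^*(\beta)=\overline{h(1/\bar\beta)}$, which equals $\bar h$ on $\mathbb T$. By Lüroth's theorem, the field $\mathbb C(h,h^*)$ equals $\mathbb C(g)$ for a rational function $g$. If $g$ had degree one, $h$ would be injective on $\mathbb T$ outside a finite set. So $\deg g\ge2$.

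The poles of $h$ and $h^*$ together form the set $\{0,\infty\}$, which is therefore a union of fibers of $g$. If $g(0)\ne g(\infty)$, a Möbius change makes $g=\beta^n$ with $n\ge2$. This contradicts the divisor assumption.

We may therefore take $g^{-1}(\infty)=\{0,\infty\}$, so that $h$ is a polynomial in $g$. The function $g^*$ generates the same field and has the same poles, so it is an affine function of $g$. Thus $g(\mathbb T)$ is a line segment. It follows that $\Gamma$ has winding number zero about every point off it, and the index is constant.

Now take $E_0\in\Gamma$ that is not a critical value of $h$. Each of its roots on $\mathbb T$ moves outside for some nearby $E\notin\Gamma$, and inside for others. The constant index thus lies strictly between $k_0$ and $k_0+m$. This contradicts $(*)$. ∎

### 4. Proof of (i)

Since $0<R\le R_b$, part (iii) shows that $\Gamma$ is a smooth Jordan curve. Its two sides have consecutive indices, say $k$ and $k+1$. The functions
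$$
\phi_j(E)=N^{-1}\langle\ln\Lambda_j\rangle
$$
are subharmonic in $E$ and concave in $j$.

Let $E$ be generic with index $j\in\{k,k+1\}$. Apply Lemma 3 to the periodic extension of $(X_1,\dots,X_N)$ and average over $|\zeta|=R$. This gives $\phi_j(E)=u_j(E)=U_0(E)$. The case $R=b(E)$ is included, because circular means of a subharmonic function are continuous in the radius.

By subharmonicity the equality extends to the whole side with index $j$. It also extends to $\Gamma$, since a domain is non-thin at its boundary points [17]. Thus $\phi_k=\phi_{k+1}=U_0$ on $\Gamma$. Concavity now gives $\phi_j\le U_0$ on $\Gamma$ for every $j$.

Off $\Gamma$, the difference $\phi_j-U_0$ is subharmonic. It is bounded above at infinity, because $\Lambda_j=O(|E|^N)$. By the maximum principle, $\phi_j\le U_0$ everywhere.

Since $|c_{q-j}|\le\binom dj\Lambda_j$, Lemma 1 applied to the nonzero coefficients gives
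$$
\langle\ln|D(s)|\rangle\le\max_j\langle\ln|c_j|\rangle+C\sqrt N\le NU_0+C'\sqrt N .
$$
As $\Delta_N\ge0$, we conclude that $\Delta_N\to0$ off $\Gamma$. This proves (i). ∎

## Appendix C: Proof of the Proposition and Theorem 2

**Proposition.** A diagonal similarity turns $H_{OBC}$ into $A+V$, where $A$ is the Hermitian open chain with hopping $t$. The quantity $m_N$ is an average of circular means of $\ln|\det(E-A-\zeta X)|$ over $|\zeta|=R$. The determinant has degree at most $N$ in $\zeta$. This gives convexity in $\ln R$ and the slope bound.

The lower bounds in (4) follow from (A1) and from (A2) with $n=0$. For the upper bound, use Weyl's inequality: the sum of $\ln^+$ of the eigenvalue moduli is at most the sum of $\ln^+$ of the singular values. The singular values of $(E-A)^{-1}V$ are at most $R$ times those of $(E-A)^{-1}$. With (A1), this proves the bound off $I$, and continuity extends it to $I$.

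(a) If $\operatorname{dist}(E,I)\ge R$, Eq. (4) gives $F=F_0$. For the converse, consider the symmetric chain, where $u_1=F_0$ and every $E\notin I$ is generic. By Lemma 3 with $W\equiv1$, the function $F_0$ is harmonic in the disc of radius $b(E)$ about $E$. But $F_0$ attains its minimum exactly on $I$, so $b(E)\le\operatorname{dist}(E,I)$. If this distance is below $R$, Eqs. (B2) and (A4) give $F>F_0$.

(b) The variables $1/V_n$ are also rotation invariant. Conditioning on the moduli and applying (A1) gives
$$
m_n-n\langle\ln|V|\rangle=\Big\langle\sum_j\ln^+\big|\lambda_j\big(V^{-1}(E-A)\big)\big|\Big\rangle .
$$
In the lens, $\|E-A\|\le x_0R$, so the right side vanishes.

Outside the lens and for large $n$, the matrix $A$ has an eigenvalue $a$ with $|E-a|>r$, for some $r>0$ in the support of $|V|$. The sum is then positive near the constant potential $r$, so its mean is positive. Equation (A2) gives $F>\langle\ln|V|\rangle$. ∎

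**Theorem 2.** By the slope bound, $\min_EF$ is continuous and nondecreasing in $R$. Hence $\mathcal S\ne\emptyset$ exactly when $R$ is below some $R_m$. The lower bound in (4) gives $R_m\le R_3$. At $R=R_2$, the upper bound gives
$$
F(0)<\int_0^{2\pi}\ln|iR_2-2t\cos\theta|\,\frac{d\theta}{2\pi}=\ln J_R ,
$$
because $iR_2\in\Gamma$. Hence $R_m>R_2$. Part (iii) follows from (3).

Parametrize $\Gamma$ by $E=(J_R+J_L)\cos\theta+iR_2\sin\theta$. Then
$$
\operatorname{dist}(E,I)=\begin{cases}R_2|\sin\theta|,&(J_R+J_L)|\cos\theta|\le2t,\\ J_R+J_L-2t|\cos\theta|,&\text{otherwise.}\end{cases}
$$
This distance decreases from $R_2$ to $R_1$ as $|\cos\theta|$ goes from $0$ to $1$.

(i) For $R\le R_1$, part (a) gives $F=F_0$ on and outside $\Gamma$. Inside, $F<\ln J_R$ by the strong maximum principle, since $F(0)<\ln J_R$. Equation (3) gives $\mu_{PBC}=\mu_0$. Because $A$ is Hermitian, all OBC eigenvalues lie within distance $R$ of $I$.

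(ii) The statements about points of $\Gamma$ follow from (a), Eq. (3) and the distance formula.

If $\mu_{OBC}(\mathcal S)$ were zero, $F$ would be harmonic in $\mathcal S$ with boundary value $\ln J_R$. It would then equal $\ln J_R$ there, which is impossible.

For $R>R_1$, the point $2t+R$ lies outside $\Gamma$, so $F>\ln J_R$ near it. By (a), $F-F_0$ vanishes on an open part of each small disc about this point, but not on the whole disc. So $F$ is not harmonic in the disc, and the disc has positive $\mu_{OBC}$ weight.

(iv) If $x_0R_3<2t$, the lens is empty at $R=R_3$. By (b), $\min_EF>\ln J_R$ there, so $R_m<R_3$.

If $x_0R_3\ge2t$, the lens at $R=R_3$ contains $0$. At any of its points, $F=\ln J_R$ for $R=R_3$. As $R\to0$, Eq. (4) gives
$$
F\to F_0<\ln(x_0R_3)\le\ln J_R .
$$
Convexity in $\ln R$ forces $F<\ln J_R$ for all $R<R_3$. Thus $R_m=R_3$. By (b), every point outside the lens lies outside $\mathcal S$ for some $R<R_3$. ∎

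## Appendix D: Proof of Theorem 3

Set $t=1$, $E=2+\rho$, $R=\rho+\delta$ and $\kappa=\alpha+\frac12$. We prove that
$$
\ln(F-F_0)(E)=-(1+o(1))\,\pi\kappa\,\delta^{-1/2}\ln(1/\delta), \tag{D1}
$$
uniformly for $\rho$ in compact subsets of $(0,\infty)$.

By (A4) we may use the symmetric ring at zero flux. There $E-H_0=K=\rho+L$, where $L\ge0$ is the discrete Laplacian. Below, $\eta>0$ is small and fixed, and it tends to zero after $\delta$. The constants $c,C$ do not depend on $\eta$ or $\delta$.

### 1. Upper bound

Let $B=K^{-1/2}VK^{-1/2}$, so that $\|B\|\le2$ for small $\delta$. Put $\tau=1-\delta^2$. In a Schur basis, the numbers $\operatorname{Re}\lambda_j(B)$ are the diagonal entries of the Hermitian part $\operatorname{Re}B$. By convexity,
$$
\sum_j(\operatorname{Re}\lambda_j-\tau)_+\le\operatorname{Tr}(\operatorname{Re}B-\tau)_+\le2n_- ,
$$
where $n_-$ counts the negative eigenvalues of $\tau K-\operatorname{Re}V$.

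Under a uniform global rotation, an eigenvalue with $|\lambda_j|\ge1$ contributes at least $\delta^2/2$ to the left side with probability at least $\delta/\pi$. Thus (A1) gives
$$
\Delta_N\le C\delta^{-3}\langle n_-\rangle/N .
$$
Put $w=R-\operatorname{Re}V\ge0$. Then $n_-$ is at most the number of eigenvalues of $L+w$ below $(\delta+\rho\delta^2)/\tau=\delta+O(\delta^2)$. For each fixed $a>0$,
$$
\mathbb P(w_n\le a\delta)\le\delta^{\kappa+o(1)},
$$
since the modulus must be within $a\delta$ of $R$ and the phase within $O(\sqrt\delta)$ of zero. What remains is a Hermitian Lifshitz estimate (compare [19]), which we prove directly.

Cover the ring by windows of length $\ell_0=\lceil\delta^{-1/2}/\eta\rceil$ with bounded overlap. Choose cutoffs $\chi_j$ supported in them, with $\sum_j\chi_j^2=1$ and gradients $O(1/\ell_0)$. The IMS localization formula gives
$$
L+w\ge\sum_j\chi_j(L+w)\chi_j-C\eta^2\delta .
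$$
Call a window bad if it supports a normalized $\psi\ge0$ of energy at most $(1+\eta)\delta$. By the min–max principle, $n_-$ is at most the number of sites in bad windows.

For such a $\psi$, put $f=(\psi-\eta/\sqrt{\ell_0})_+$. Then $\|f\|\ge1-\eta$ and $\|\nabla f\|^2\le(1+\eta)\delta$. A function supported on $m$ sites obeys
$$
\|\nabla f\|^2\ge\Big(2-2\cos\frac{\pi}{m+1}\Big)\|f\|^2 .
$$
So $f$ is supported on at least $(1-C\eta)\pi\delta^{-1/2}$ sites.

Since $\sum_nw_n\psi_n^2\le2\delta$, at most $2\eta^2\ell_0$ of these sites have $w_n>\eta^{-4}\delta$. A bad window therefore contains at least $(1-C\eta)\pi\delta^{-1/2}$ sites with $w_n\le\eta^{-4}\delta$. Its probability is at most
$$
2^{\ell_0}\,\delta^{(\kappa+o(1))(1-C\eta)\pi\delta^{-1/2}} .
$$
This proves the upper bound in (D1).

### 2. Lower bound

Take $\ell=\lceil(1+\eta)\pi\delta^{-1/2}\rceil$, and define $\beta>1$ by $\beta+1/\beta=E$. Eliminating the two clean half-lines gives $G_\ell^{-1}=\rho+L_\ell$, where
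$$
(\psi,L_\ell\psi)=\sum_{n<\ell}|\psi_{n+1}-\psi_n|^2+(1-1/\beta)(|\psi_1|^2+|\psi_\ell|^2).
$$
The low eigenvectors of $L_\ell$ are $\sin(kn+O(k))$. Its first two eigenvalues are therefore $\nu_j=(1+o(1))(j\pi/\ell)^2$, for $j=1,2$.

Put $\sigma=1-\eta\delta/R$, so that $\sigma R-\rho=(1-\eta)\delta$. This number lies between $\nu_1$ and $\nu_2$, at distance at least $\eta\delta/2$ from both. Thus $\det(\rho+L_\ell-\zeta R)$ has exactly one zero in $|\zeta|<\sigma$. On $|\zeta|=\sigma$,
$$
|\rho+\nu_j-\zeta R|\ge c\eta(\nu_j+\delta)\quad\text{for all }j. \tag{D2}
$$

Let $Y_n=\sum_{i\le n}\operatorname{Im}V_i$, and consider the event
$$
\mathcal A_0:\qquad|V_n|>R-\eta^2\delta,\quad\operatorname{Re}V_n>0,\quad|Y_n|<\eta^2\sqrt\delta\qquad(1\le n\le\ell).
$$
Given the earlier sites and $|V_n|$, the allowed phases form an interval of length at least $c\eta^2\sqrt\delta$. Hence $\mathbb P(\mathcal A_0)\ge\delta^{(\kappa+o(1))\ell}$.

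On $\mathcal A_0$ we have $0\le R-\operatorname{Re}V_n\le C\eta^2\delta$. Summation by parts gives
$$
\Big|\sum_n\operatorname{Im}V_n\,\bar f_n\psi_n\Big|\le\eta^2\sqrt\delta\,\big(|f_\ell\psi_\ell|+\|\nabla f\|\|\psi\|+\|f\|\|\nabla\psi\|\big).
$$
These two estimates imply
$$
\big\|(L_\ell+\delta)^{-1/2}(R-V)(L_\ell+\delta)^{-1/2}\big\|\le C\eta^2 .
$$
For small $\eta$, this is less than half the margin $c\eta$ in (D2). So no zero crosses $|\zeta|=\sigma$ when the constant potential $R$ is deformed linearly into $V$. On that circle we also get $\|(1-\zeta G_\ell V)^{-1}\|\le C/(\eta\delta)$.

Apply Lemma 2 to a small neighborhood of the phase orbit of $\mathcal A_0$, with $M=O(\ln(1/\delta))$. It gives
$$
F-F_0\ge\frac{\eta\delta}{R(\ell+M)}\,\delta^{(\kappa+o(1))\ell}.
$$
This proves the lower bound in (D1).

### 3. Displacement of the tip

Let $E_0=J_R+J_L=2+R_1$ and $\delta=R-R_1$. Since $F_0'(E_0)>0$, Eq. (D1) shows that $E_0-\delta^2\in\mathcal S$ for small $\delta$. Hence $0<E_0-E_{\rm tip}<\delta^2$. Continuity gives $F(E_{\rm tip})=\ln J_R=F_0(E_0)$, so
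$$
(1+o(1))F_0'(E_0)(E_0-E_{\rm tip})=(F-F_0)(E_{\rm tip}).
$$
At the tip, $R-\operatorname{dist}(E_{\rm tip},I)=\delta+O(\delta^2)$. Applying (D1) there and restoring $t$ proves (5). ∎
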